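\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ii}{{\rm i}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\BigO}{\mathcal{O}}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
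\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{asm}{Assumption}

\numberwithin{equation}{section}

\begin{document}

\title[Weyl's law for the DWE with unbounded damping]{Weyl's law and the threshold of spectral instability for the damped wave equation with unbounded damping}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We find the distribution of the large non-real eigenvalues of the wave equation in $\R^d$ whose unbounded damping contains a small random term of alloy type. Almost surely, they fill the left half-plane according to a two-dimensional Weyl law, with a power saving in the remainder. The random term is real and may be smooth and slowly varying; polynomially, exponentially and logarithmically growing dampings are covered. For a homogeneous damping of degree $p$, whose non-real eigenvalues lie on two rays, we locate the threshold of this instability. Random terms of size $\exp(-|x|^\gamma)$ suffice for Weyl's law if $\gamma<p+1$, whereas for $\gamma>p+1$ the eigenvalues concentrate at the rays for every perturbation of this size.
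\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the eigenfrequencies of the equation
\begin{equation}\label{DWE}
\partial_t^2 u+2\big(a(x)+b(x)\big)\partial_t u=(\Delta-q(x))u, \qquad t>0,\quad x\in\R^d.
\end{equation}
The damping $a\geq0$ tends to infinity as $|x|\to\infty$, the potential $q$ is non-negative, and $b$ is a small real perturbation; throughout, $a+b\geq0$. In the energy space, the solutions are given by a contraction semigroup with the generator
\begin{equation}\label{G.def}
G=\begin{pmatrix}0&I\\ \Delta-q&-2(a+b)\end{pmatrix},
\end{equation}
and the non-real spectrum of $G$ is discrete and symmetric with respect to the real axis, see \cite{FST,Gerhat}. For $d=1$, $a(x)=x^{2m}$ and $b=q=0$, the non-real eigenvalues lie on two rays \cite[Prop.~6.1]{FST}. Arifoski and Siegl \cite{AS} showed that the resolvent of $G$ is nevertheless large in a vast part of the left half-plane, for this and many other dampings in one dimension. Resolvent bounds near the imaginary axis and energy decay rates were obtained later in \cite{Arnal,AGRS}.

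If the resolvent is large at $\la$, then some small perturbation of $G$ turns $\la$ into an eigenvalue. However, that perturbation depends on $\la$ and is not a change of the coefficients in \eqref{DWE}. Thus it remains unclear where the eigenvalues are for a typical unbounded damping, and how much a monomial has to be changed before they leave the rays.

Our aim is to answer both questions, in every dimension. With the coefficients frozen at $x$ and with $b=0$, a plane wave with frequency $\xi$ evolves with the exponent
\begin{equation}\label{root}
\la(x,\xi):=-a(x)+\ii\sqrt{|\xi|^2+q(x)-a(x)^2}
\end{equation}
or its conjugate; we consider only those $(x,\xi)$ for which the radicand is positive. For $f$ compactly supported in the open second quadrant, we compare
\begin{equation}\label{NW.def}
\cN_r(f):=\sum_{\la\in\sigma(G)}f\Big(\frac{\la}{r}\Big),\qquad
\cW_r(f):=\frac1{(2\pi)^d}\iint f\Big(\frac{\la(x,\xi)}{r}\Big)\,\dd x\,\dd\xi
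\end{equation}
as $r\to+\infty$. Eigenvalues are always counted with algebraic multiplicities. By Weyl's law we mean that the two quantities agree to leading order. This is false for monomials. Our main result, Theorem~\ref{Thm:rand}, shows that it holds almost surely once $b$ is random in a very weak sense. Together with its counterpart, Theorem~\ref{Thm:stab}, it gives the following for powers.

\begin{theorem}\label{Thm:intro}
Let $d\geq1$, $p>0$, $a(x)=|x|^p$, $q=0$ and
\begin{equation}\label{b.intro}
b(x)=\eps\, e^{-|x|^\gamma}\sum_{k\in\Z^d}\omega_k\,\varphi(|x|^sx-k),\qquad \eps>0,\quad\gamma\geq0,\quad 0\leq s\leq p.
\end{equation}
Here $\omega_k$ are independent and uniformly distributed in $[0,1]$, and $\varphi\geq0$ is any bounded compactly supported function with $\inf_x\sum_k\varphi(x-k)>0$. For $0<\vartheta_1<\vartheta_2<\pi/2$, let $n(r)$ be the number of eigenvalues of $G$ with $r<|\la|\leq2r$ and $\vartheta_1\leq\arg\la-\pi/2\leq\vartheta_2$.
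\begin{enumerate}[\upshape (i)]
\item If $\gamma<s+1$, then almost surely, for all $\vartheta_1,\vartheta_2$,
\begin{equation}\label{Weyl.intro}
\lim_{r\to+\infty}\frac{n(r)}{r^{d+d/p}}=\frac{p}{p+1}\,\frac{v_d^2}{(2\pi)^d}\,\big(2^{d+d/p}-1\big)\big(\sin^{d/p}\vartheta_2-\sin^{d/p}\vartheta_1\big),
\end{equation}
where $v_d$ is the volume of the unit ball in $\R^d$.
\item If $\gamma>p+1$ and $\pi/(2p+2)\notin[\vartheta_1,\vartheta_2]$, then $n(r)=o(r^{d+d/p})$ for every $\omega$.
\end{enumerate}
\end{theorem}

The choice $s=\gamma=0$ is the usual alloy-type model. Hence arbitrarily weak disorder on the unit scale spreads the eigenvalues over the left half-plane, although the corresponding wavelengths tend to zero. For $s=p$, the two cases cover all $\gamma\neq p+1$, so the threshold of the instability is $\exp(-|x|a(x))$. Theorem~\ref{Thm:rand} needs neither homogeneity nor monotonicity of $a$, allows a potential and has a power saving in the remainder. It applies to all three types of growth considered in \cite{AS}, see Section~\ref{subsec:ex}.

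For a bounded damping on a compact manifold, the eigenvalues stay in a strip and their imaginary parts obey the self-adjoint Weyl law, see \cite{Sj00}. Two-dimensional Weyl laws were discovered by Hager \cite{Hager} for randomly perturbed semiclassical operators on the line. They were extended to higher dimensions by Hager and Sj\"ostrand \cite{HS} for non-local noise and by Sj\"ostrand \cite{Sj09} for random potentials. Closest to our work are the almost sure asymptotics of Bordeaux Montrieux and Sj\"ostrand \cite{BMS} for elliptic operators on compact manifolds, and their version with real noise \cite{SjPT}. In \cite{Sj09,BMS,SjPT}, the potential has random coefficients at all frequencies up to a cut-off far beyond the inverse wavelength. In terms of the semiclassical parameter $h$, the size of the noise in \cite{BMS} can go down to $\exp(-h^{-\nu})$ with $\nu<1/2$. Exponentially small noise is treated for a one-dimensional model in \cite{Vogel}, and exponentially small singular values of $\overline\partial$-operators are counted in \cite{HSV}.

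In our result, the noise may vary on scales much longer than the wavelength, and there may be far fewer random variables than eigenvalues. Moreover, we reach every $\nu<1$ in every dimension, and no $\nu>1$ is possible.

We work with the quadratic operator function
\begin{equation}\label{T.def}
T(\la):=-\Delta+q+2\la(a+b)+\la^2.
\end{equation}
As in the cited works, the eigenvalues are zeros of a determinant and the difficulty is to bound it from below. The new ingredient is the way in which this is done. The imaginary part of $T(\la)$ changes sign only near the level set $\{a=-\Re\la\}$, which is also where the pseudomodes of \cite{AS} live. If the couplings $\omega_k$ near this set are given large \emph{complex} values, they form a thin potential wall. The wall separates the two signs and makes the resolvent polynomially bounded. Since it is thin, Cartan's estimate transfers this information to the physical values of the couplings at a negligible cost. Complexified couplings and Cartan's estimate were used by Bourgain \cite{Bourgain} for Wegner estimates. The principle that one good perturbation controls almost all of them appears in \cite{Christiansen} for resonances and in \cite{GWZ} for matrices.

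In Section~\ref{sec:det}, we reduce Weyl's law to a bound on the singular values of $T(\la)^{-1}$. This bound is proved for random dampings in Section~\ref{sec:rand}, which also contains the examples. The stability below the threshold is shown in Section~\ref{sec:stab}. We leave open the critical case $\gamma=p+1$, discretely distributed couplings, and single-site functions whose supports do not cover a neighborhood of infinity.

\subsection{Notations}
The symbol $\|\cdot\|$ stands for the norm in $L^2(\R^d)$ and for the operator norm there, $\|\cdot\|_S$ is the norm in $L^2(S)$, and $|S|$ is the Lebesgue measure of $S$. The singular values of a compact operator $A$ are $s_1(A)\geq s_2(A)\geq\dots$, and $\log_+:=\max\{\log,0\}$. We write $X\ls Y$ or $X=\BigO(Y)$ if $|X|\leq CY$ with $C$ independent of $r$, of $\omega$ and of the spectral parameter in a given compact set; $X\approx Y$ means $X\ls Y\ls X$. The parameter $r$ is always taken sufficiently large.

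\section{From the resolvent to the eigenvalues}
\label{sec:det}

We regard $T(\la)$, $\Im\la>0$, as an operator from $\cV:=H^1(\R^d)\cap\Dom(a^{1/2})\cap\Dom(q^{1/2})$ to $\cV^*$. It is coercive after a shift and a rotation, and $\cV$ is compactly embedded in $L^2(\R^d)$. Thus $T(\la)$ is Fredholm of index zero, and its inverse, if it exists, is compact in $L^2(\R^d)$. It fails to exist precisely for $\la\in\sigma(G)$, see \cite[Thm.~4.2]{Gerhat}. The equations $(G-\la)(u_k,v_k)^t=(u_{k-1},v_{k-1})^t$ of a Jordan chain are equivalent to
\[
v_k=\la u_k+u_{k-1},\qquad T(\la)u_k+T'(\la)u_{k-1}+u_{k-2}=0.
\]
Hence the algebraic multiplicity of $\la$ equals its multiplicity as a characteristic value of $T$. We use the standard properties of the latter, see \cite{GS}. It is preserved under multiplication by invertible holomorphic families and under the passage from $I+XY$ to $I+YX$. For a finite rank perturbation of the identity, it is the order of the zero of the determinant.

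The following reduction appears repeatedly. Let $\Pi$ be an orthogonal projection of finite rank, let $M>0$ and suppose that $\widehat A:=A+M\Pi$ is invertible. Then $A$ is invertible if and only if the matrix
\begin{equation}\label{red.def}
E:=I-M\Pi\widehat A^{-1}\Pi\quad\text{in }\Ran\Pi
\end{equation}
is invertible, and in this case
\begin{equation}\label{red}
E^{-1}=I+M\Pi A^{-1}\Pi,\qquad A^{-1}=\widehat A^{-1}+M\widehat A^{-1}\Pi E^{-1}\Pi\widehat A^{-1}.
\end{equation}
Since $A=(I-M\Pi\widehat A^{-1})\widehat A$, the characteristic values of a holomorphic family $A$ are the zeros of $\det E$, including multiplicities.

\subsection{The main result for a fixed damping}

We fix a bounded open interval $J$ with $\inf J>0$ and study the eigenvalues with $-\Re\la\in rJ$. The relevant part of $\R^d$ and the corresponding number of states are
\begin{equation}
\cZ_r:=\{x\in\R^d\,:\,a(x)\in rJ\},\qquad N=N(r):=r^d|\cZ_r|.
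\end{equation}

\begin{asm}\label{Asm:a}
Suppose that $a,q\geq0$ are continuous, locally Lipschitz outside a compact set, and satisfy the following conditions:
\begin{enumerate}[(a)]
\item $a(x)\to+\infty$ as $|x|\to\infty$;
\item $a$ and $q$ vary slowly on the scale of the wavelength: there is $h=h(r)>0$, bounded by a negative power of $r$, such that
\begin{equation}\label{slow}
|\nabla a|\ls hr^2,\qquad|\nabla q|\ls hr^3\qquad\text{a.e.~in }\cZ_r.
\end{equation}
\end{enumerate}
\end{asm}

For $q=0$, the condition (b) holds whenever $|\nabla a|\ls a^{2-c}$ near infinity with some $c>0$. Given $\kappa\in(0,1)$, we call a locally bounded function $B\geq0$ \emph{$\kappa$-small} if
\begin{equation}\label{small}
B(x)=o(a(x)),\quad|x|\to\infty,\qquad\text{and}\qquad B\ls h^\kappa r\quad\text{in }\cZ_r.
\end{equation}
Given $\theta>0$, a point $z=-\alpha+\ii\beta$ with $\alpha\in J$ and $\beta>0$ is called \emph{regular} if
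\begin{equation}\label{regular}
\forall w>0,\qquad|\{x\in\cZ_r\,:\,|a(x)/r-\alpha|\leq w\}|\leq h^{-\theta}w|\cZ_r|.
\end{equation}
By the Hardy--Littlewood maximal inequality, \eqref{regular} fails only for $\alpha$ in a set of measure $\BigO(h^\theta)$. Finally, we measure the size of the resolvent by
\begin{equation}\label{L.def}
\cL(z):=\sum_j\log_+\big(hr^2s_j(T(rz)^{-1})\big),
\end{equation}
with $\cL(z):=+\infty$ if $rz\in\sigma(G)$.

\begin{theorem}\label{Thm:det}
Let Assumption~\ref{Asm:a} hold, let $B$ be $\kappa$-small and let
\begin{equation}\label{theta}
0<\theta\leq\min\Big\{\frac\kappa3,\frac{1-\kappa}{24}\Big\}.
\end{equation}
Let $Z$ be a closed rectangle in $\{-\alpha+\ii\beta:\alpha\in J,\ \beta>0\}$ and let $Z_0$ be a compact subset of its interior. Then there is a set $X_r\subset Z$ of $\BigO(h^{-2\theta})$ regular points, independent of $b$, with the following property. If $|b|\leq B$ and $\cL(z)\leq h^\theta N$ for all $z\in X_r$, then for all $f\in C^2(\C)$ supported in $Z_0$,
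\begin{equation}\label{Weyl}
|\cN_r(f)-\cW_r(f)|\ls h^{\theta/3}N\sup|\Delta f|.
\end{equation}
\end{theorem}

\subsection{Strategy and technical lemmas}

The substitution $y=rx$ transforms $r^{-2}T(rz)$ into
\begin{equation}
P=P(z):=-\Delta+q_r+2z(a_r+b_r)+z^2,\qquad z=-\alpha+\ii\beta\in Z,
\end{equation}
where $a_r(y)=a(y/r)/r$, $b_r(y)=b(y/r)/r$ and $q_r(y)=q(y/r)/r^2$. The set $\{a_r\in J\}$ has measure $N$, and $|\nabla a_r|+|\nabla q_r|\ls h$ there. We use the symbol
\[
p_z(y,\xi):=|\xi|^2+q_r(y)+2za_r(y)+z^2.
\]
We first show that $P$ becomes invertible when a wall is placed on the level set $\{a_r=\alpha\}$. A thick wall then yields the determinant whose zeros we count, and thin walls control its singular values.

Take $C_0>0$ such that the real-linear functional $\ell(\zeta):=\Re\zeta+C_0\Im\zeta$ satisfies $\ell\geq1$ on $Z$. With $C_1:=\max_Z|\ell(z^2)|$, we have
\begin{equation}\label{Garding}
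\ell(\langle Pu,u\rangle)\geq\|\nabla u\|^2-C_1\|u\|^2,\qquad\ell(p_z)\geq|\xi|^2-C_1.
\end{equation}
We fix a constant $C_2\geq0$, whose value matters only in Section~\ref{sec:rand}, and put
\[
H:=C_1+1,\qquad M:=H+(1+C_0)C_2,\qquad w_0:=C_3h^\kappa.
\]
Here $C_3$ is any constant so large that $B\leq w_0r/4$ in $\cZ_r$. Let $J':=\{-\Re z:z\in Z\}$, take $\delta\in(0,1)$ with $J'+[-4\delta,4\delta]\subset J$, and set
\[
I_0:=J'+[-2\delta,2\delta],\qquad S_w:=\{y\,:\,|a_r(y)-\alpha|\leq w\}.
\]

We tile $\R^d$ by cubes of side $L:=h^{-(1-\kappa)/2}$. For an interval $I\subset I_0$, let $\cU_I$ be the union of the cubes that meet $\{a_r\in I\}$. On each of them, $a_r$ and $q_r$ oscillate by $\BigO(Lh)=o(w_0)$. Let $\Pi_I$ be the orthogonal projection onto the span of the Neumann eigenfunctions of these cubes with eigenvalues at most $2M$, extended by zero. Then
\begin{equation}\label{Neumann}
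\rank\Pi_I\ls|\cU_I|,\qquad\tfrac12\|\nabla u\|^2+M\|\Pi_Iu\|^2\geq M\|u\|^2_{\cU_I}.
\end{equation}

\begin{lemma}\label{Lem:wall}
Let $z\in Z$, $w_0\leq w\leq\delta$, and let $Y$ be one of the following operators:
\begin{enumerate}[\upshape (i)]
\item $Y=HW$, where the function $W$ satisfies $0\leq W\ls1$ and $W\geq1$ on $S_{2w}$;
\item $Y=V+M\Pi_I$, where $[\alpha-2w,\alpha+2w]\subset I\subset I_0$, and the complex function $V$ satisfies $|V|\leq C_2$ and vanishes outside $S_w$.
\end{enumerate}
Then $P+Y$ is invertible and $\|(P+Y)^{-1}\|\ls1/w$.
\end{lemma}

\begin{proof}
Since the index is zero, it suffices to show that $(P+Y)u=g\in L^2(\R^d)$ implies $w\|u\|\ls\|g\|$. By \eqref{Garding} and \eqref{Neumann}, in both cases
\begin{equation}\label{elliptic}
\ell(\langle(P+Y)v,v\rangle)\geq\tfrac12\|\nabla v\|^2+\|v\|^2-M\|v\|^2_{\R^d\setminus S_{2w}}.
\end{equation}
In particular, $\|\nabla u\|\ls\|u\|+\|g\|$.

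We first show that $u$ is small inside the wall. Let $\eta$ be a fixed Lipschitz function with $0\leq\eta\leq1$, equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$. Put
\[
\phi:=\log(1/h)\,\eta\big((a_r-\alpha)/w\big),\qquad v:=e^\phi u.
\]
Then $L|\nabla\phi|\ls h^{(1-\kappa)/2}\log(1/h)=o(1)$. As $\Pi_I$ acts on each cube separately, $\|e^\phi\Pi_Ie^{-\phi}-\Pi_I\|=o(1)$. Hence
\[
\langle e^\phi g,v\rangle=\langle(P+Y)u,e^{2\phi}u\rangle=\langle(P+Y)v,v\rangle+o(1)\big(\|\nabla v\|^2+\|v\|^2\big).
\]
Since $v=u$ outside $S_{2w}$, \eqref{elliptic} gives $\|v\|\ls h^{-1}\|g\|+\|u\|$. On $S_w$ we have $v=u/h$, so
\begin{equation}\label{Agmon}
\|u\|_{S_w}\ls\|g\|+h\|u\|.
\end{equation}

Next let $\chi:=\max\{-1,\min\{1,2(a_r-\alpha)/w\}\}$, so that $|\nabla\chi|\ls h/w\ls1$. We claim that
\begin{equation}\label{sign}
\Im\langle g,\chi u\rangle=2\beta\int\chi\,(a_r+b_r-\alpha)|u|^2\,\dd y+\BigO\big(\|u\|_{S_w}(\|u\|+\|\nabla u\|)\big).
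\end{equation}
Indeed, the real potentials do not contribute, while $\nabla\chi$ and $V$ vanish outside $S_w$. A cube contributes to $\Im\langle\Pi_Iu,\chi u\rangle$ only if $\chi$ is not constant on it, and then it lies in $S_w$.

Outside $S_w$, we have $\chi\,(a_r+b_r-\alpha)\geq w/2$. Where $a_r\in J$, this follows from $|b_r|\leq w_0/4$. Elsewhere it follows from $|a_r-\alpha|\gs1+a_r$ and $|b_r|\leq o(1)(1+a_r)$, see \eqref{small}. Therefore \eqref{sign} yields $w\|u\|^2\ls(\|g\|+\|u\|_{S_w})\|u\|$. By \eqref{Agmon}, we get $w\|u\|\ls\|g\|+h\|u\|$, and the last term is absorbed since $h=o(w)$.
\end{proof}

\begin{lemma}\label{Lem:sv}
There is $n_0\approx h^{\kappa-\theta}N$ such that, for all regular $z\in Z$ with $rz\notin\sigma(G)$,
\begin{equation}\label{sv}
s_j(P^{-1})\ls1+h^{-\theta}N/j,\qquad j>n_0.
\end{equation}
In particular, only the terms with $j\leq n_0$ contribute to $\cL(z)=\sum_j\log_+(hs_j(P^{-1}))$.
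\end{lemma}

\begin{proof}
Let $w_0\leq w\leq\delta$ and $I=[\alpha-2w,\alpha+2w]$. Then $\cU_I\subset S_{3w}$, so $\rank\Pi_I\leq Ch^{-\theta}wN$ by \eqref{regular}. Lemma~\ref{Lem:wall}~(ii) with $V=0$ and \eqref{red} show that $s_j(P^{-1})\ls1/w$ for $j>\rank\Pi_I$. We put $n_0:=2Ch^{-\theta}w_0N$ and choose $w=\min\{\delta,jh^\theta/(2CN)\}$. The last claim holds as the right-hand side of \eqref{sv} is $\BigO(h^{-\kappa})$.
\end{proof}

Now let $\Pi:=\Pi_{I_0}$ and $\widetilde P:=P+M\Pi$. By Lemma~\ref{Lem:wall} with $w=\delta$, we have $\|\widetilde P^{-1}\|\ls1$ on $Z$. Hence
\[
F(z):=I-M\Pi\widetilde P(z)^{-1}\Pi
\]
is a bounded holomorphic matrix of size $\BigO(N)$, and the zeros of $\det F$ are the eigenvalues of $G$ divided by $r$. We compare $\log|\det F|$ with
\begin{equation}\label{Phi}
\Phi(z):=\frac1{(2\pi)^d}\int_{\cU_{I_0}}\int_{|\xi|^2\leq2M}\log\Big|\frac{p_z}{p_z+M}\Big|\,\dd\xi\,\dd y.
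\end{equation}
Note that $|p_z+M|\gs1$ by \eqref{Garding}.

\begin{lemma}\label{Lem:det}
For all $z,z'\in Z$,
\begin{equation}\label{det.up}
|\Phi(z)-\Phi(z')|\ls|z-z'|^{1/3}N,\qquad\log|\det F(z)|\leq\Phi(z)+\BigO(h^\theta N).
\end{equation}
If $z$ is regular and $rz\notin\sigma(G)$, then
\begin{equation}\label{det.eq}
\log|\det F(z)|=\Phi(z)-\cL(z)+\BigO(h^\theta N).
\end{equation}
\end{lemma}

\begin{proof}
For $\eps\in(0,1)$, the function $g_\eps(s):=\frac12\log(s^2+\eps^2)$ is Lipschitz with constant $1/\eps$. Let $\Phi_\eps$ be given by \eqref{Phi} with $g_\eps$ in place of $\log$. Considering $\Re p_z$, we see that for each $y$ the set $\{\xi:|\xi|^2\leq2M,\ |p_z|\leq t\}$ has measure $\BigO(t^{1/2})$. Hence
\begin{equation}\label{Phi.eps}
0\leq\Phi_\eps-\Phi\ls\eps^{1/2}N.
\end{equation}
Since $|\Phi_\eps(z)-\Phi_\eps(z')|\ls|z-z'|N/\eps$, the choice $\eps\approx|z-z'|^{2/3}$ gives the first claim.

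Let $e$ be one of the normalized products of cosines that span $\Ran\Pi$. Denote its frequency by $\xi\in(\pi/L)\N_0^d$ and the center of its cube by $y_e$, and put $p_e:=p_z(y_e,\xi)$. We multiply $e$ by a smooth cut-off, supported inside the cube and equal to $1$ at distances larger than $L^{1/2}$ from the boundary, and call the result $\tilde e$. As $|e|+|\nabla e|\ls L^{-d/2}$ in the cube,
\[
\|e-\tilde e\|+\|(P-p_e)\tilde e\|\ls L^{-1/4}+Lh+h^\kappa\ls h^{3\theta},
\]
where we used \eqref{theta}. Thus $\widetilde P\tilde e=(p_e+M)\tilde e+\BigO(h^{3\theta})$. Applying $(p_e+M)^{-1}\widetilde P^{-1}$, we obtain
\[
Fe=\frac{p_e}{p_e+M}\,e+\BigO(h^{3\theta}).
\]
So $F$ differs from a diagonal matrix by $\BigO(h^{3\theta}N)$ in the trace norm. By Mirsky's inequality, the sequences of singular values differ by at most the same amount in $\ell^1$. The sum of $g_\eps(|p_e/(p_e+M)|)$ over all $e$ is a Riemann sum for $\Phi_\eps$, with the error $\BigO((L^{-1}+Lh)N/\eps)$. Taking $\eps:=h^{2\theta}$ and using \eqref{Phi.eps}, we arrive at
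\[
\sum_jg_\eps(s_j(F))=\Phi(z)+\BigO(h^\theta N).
\]
This proves the second claim, since $\log s\leq g_\eps(s)$. If $F$ is invertible, it can be rewritten as
\begin{equation}\label{det.split}
\log|\det F|=\Phi(z)-\frac12\sum_j\log\big(1+\eps^2s_j(F^{-1})^2\big)+\BigO(h^\theta N).
\end{equation}

By \eqref{red}, we have $1+s_j(F^{-1})\approx1+s_j(P^{-1})$ for all $j$, where $s_j(F^{-1}):=0$ for $j>\rank\Pi$. Let $z$ be regular. The terms with $j\leq n_0$ in \eqref{det.split} give $-\cL(z)+\BigO(n_0\log(1/h))$, and $n_0\log(1/h)\ls h^\theta N$. By Lemma~\ref{Lem:sv} and $\rank\Pi\ls N$, the remaining terms are bounded by
\[
\int_0^\infty\log\big(1+C(\eps h^{-\theta}N/t)^2\big)\,\dd t\ls h^\theta N.\qedhere
\]
\end{proof}

\subsection{The proof of Theorem~\ref{Thm:det}}

\begin{proof}[Proof of Theorem~\ref{Thm:det}]
The polynomial $z\mapsto p_z(y,\xi)$ has at most one root in the upper half-plane, namely $\la(y/r,r\xi)/r$. If this root lies in $Z$, then $a_r(y)\in J'$ and $|\xi|^2\leq C_1$, so $(y,\xi)$ belongs to the domain of integration in \eqref{Phi}. Since $p_z+M$ has no zeros in $Z$, it follows that
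\begin{equation}\label{Green}
\cW_r(f)-\cN_r(f)=\frac1{2\pi}\int_{Z_0}D\,\Delta f,\qquad D:=\Phi-\log|\det F|+Ch^\theta N.
\end{equation}
By \eqref{det.up}, we can choose $C$ such that $D\geq0$ on $Z$.

The non-regular values of $\alpha$ have measure $\BigO(h^\theta)$. Hence we can cover $Z_0$ by $\BigO(h^{-2\theta})$ discs in $Z$ with regular centers and radii $\approx h^\theta$. Let $X_r$ be the set of the centers. By \eqref{det.eq} and the hypothesis, $D\ls h^\theta N$ on $X_r$. As $\log|\det F|$ is subharmonic, the mean of $D$ over each disc is at most its value at the center plus the oscillation of $\Phi$, and so it is $\BigO(h^{\theta/3}N)$. Summing over the discs, we get $\int_{Z_0}D\ls h^{\theta/3}N$, and \eqref{Green} yields \eqref{Weyl}.
\end{proof}

\section{Random dampings}
\label{sec:rand}

We now take a deterministic function $b_0\geq-a$ and
\begin{equation}\label{b.def}
b=b_0+\sum_k\omega_k\rho_k\varphi_k.
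\end{equation}
Here $\rho_k>0$ are amplitudes, and $\varphi_k\geq0$ are bounded measurable functions whose compact supports form a locally finite family. We denote by $K_r$ the set of those $k$ for which $\supp\varphi_k$ meets $\cZ_r$.

\subsection{The main result}

\begin{asm}\label{Asm:b}
Suppose that the following conditions hold with some $0<\nu<\kappa<1$:
\begin{enumerate}[(a)]
\item the couplings $\omega_k\in[0,1]$ are independent and have densities with uniformly bounded variation on $\R$;
\item the supports cover a neighborhood of infinity: $\sum_k\varphi_k(x)\approx1$ for large $|x|$;
\item the perturbation is small and local: $|b_0|+\sum_k\rho_k\varphi_k$ is $\kappa$-small, and the oscillation of $a$ on $\supp\varphi_k$ is $\BigO(h^\kappa r)$ for $k\in K_r$;
\item the amplitudes are not too small:
\begin{equation}\label{amplitude}
\sum_{k\in K_r}\frac r{\rho_k}\ls\exp(h^{-\nu}).
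\end{equation}
\end{enumerate}
\end{asm}

\begin{theorem}\label{Thm:rand}
Let Assumptions~\ref{Asm:a} and \ref{Asm:b} hold, let $Z_0$ be a compact subset of $\{-\alpha+\ii\beta:\alpha\in J,\ \beta>0\}$ and let
\[
\theta:=\min\Big\{\frac{\kappa-\nu}3,\frac{1-\kappa}{24}\Big\}.
\]
Then, for every sufficiently large $r$ and with probability at least $1-\exp(-h^{-\nu}/2)$,
\begin{equation}\label{Weyl.rand}
|\cN_r(f)-\cW_r(f)|\ls h^{\theta/3}\,r^d|\cZ_r|\,\sup|\Delta f|
\end{equation}
holds simultaneously for all $f\in C^2(\C)$ supported in $Z_0$. Almost surely, this is true for all sufficiently large $r\in\N$.
\end{theorem}

Notice that nothing is required of the Fourier transforms of the functions $\varphi_k$. Their supports only need to be thin across the level sets of $a$. For instance, if $a$ is radial, they may be spherical shells, so the perturbation need not break the symmetry.

\subsection{Complex couplings}

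We use Cartan's estimate in the following form, see \cite[Lecture~11]{Levin}. Let $g$ be holomorphic in $\{|\tau-\tau_0|\leq2eR\}$ and satisfy $|g|\leq e^m|g(\tau_0)|$ there, with $g(\tau_0)\neq0$. Then, for $0<\eta<1/2$ and with an absolute constant $C$,
\begin{equation}\label{Cartan}
\log|g(\tau)|\geq\log|g(\tau_0)|-Cm\log(1/\eta)
\end{equation}
for all $|\tau-\tau_0|\leq R$ outside a union of discs whose radii add up to at most $\eta R$.

\begin{lemma}\label{Lem:prob}
Let the assumptions of Theorem~\ref{Thm:rand} hold and let $Z$ be a rectangle as in Theorem~\ref{Thm:det}. Then, for every regular $z\in Z$,
\[
\mathbb P\big(\cL(z)>h^\theta N\big)\ls\exp(-h^{-\nu}).
\]
\end{lemma}

\begin{proof}
Multiplying all $\varphi_k$ and dividing all $\rho_k$ by a constant, we can assume that $1\leq\sum_k\varphi_k\leq C_\varphi$ near infinity. In Section~\ref{sec:det}, we take $C_2:=12HC_\varphi$. We also take $C_3$ so large that the oscillation in Assumption~\ref{Asm:b}~(c) is at most $w_0r$. Let $K\subset K_r$ be the set of those $k$ for which $\supp\varphi_k(\cdot/r)$ meets $S_{2w_0}$, and put
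\[
W(y):=\sum_{k\in K}\varphi_k(y/r).
\]
Then $0\leq W\leq C_\varphi$, $W\geq1$ on $S_{2w_0}$ and $W=0$ outside $S_{3w_0}$.

Fix $\omega$ and consider $P_\tau:=P+\tau W$ for complex $|\tau|\leq12H$. Let $\Pi_1:=\Pi_I$ with $I=[\alpha-6w_0,\alpha+6w_0]$. Since $z$ is regular,
\[
n:=\rank\Pi_1\ls h^{\kappa-\theta}N.
\]
By Lemma~\ref{Lem:wall}~(ii) with $w=3w_0$, the operator $\widehat P_\tau:=P_\tau+M\Pi_1$ satisfies $\|\widehat P_\tau^{-1}\|\ls h^{-\kappa}$ for all these $\tau$. By Lemma~\ref{Lem:wall}~(i) with $w=w_0$, we also have $\|P_H^{-1}\|\ls h^{-\kappa}$. Thus the $n\times n$ matrix $E(\tau):=I-M\Pi_1\widehat P_\tau^{-1}\Pi_1$ is holomorphic and, by \eqref{red},
\begin{equation}\label{E.bounds}
\|E(\tau)\|\leq1/h,\qquad\|E(H)^{-1}\|\leq1/h.
\end{equation}

Let $\cL_\tau$ be defined as $\cL(z)$ with $P_\tau$ in place of $P$. If $E(\tau)$ is invertible, then \eqref{red} gives $hs_j(P_\tau^{-1})\leq1$ for $j>n$. For $j\leq n$, we have $s_j(E(\tau)^{-1})\geq h$, and so
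\[
hs_j(P_\tau^{-1})\leq1+Mh^{-1}s_j(E(\tau)^{-1})\leq(1+M)h^{-1}s_j(E(\tau)^{-1}).
\]
It follows that
\begin{equation}\label{L.tau}
\cL_\tau\leq n\log\frac{1+M}h-\log|\det E(\tau)|.
\end{equation}
Put $t_0:=\exp(-2h^{-\nu})$. In view of \eqref{E.bounds}, we can apply \eqref{Cartan} to $g=\det E$ with $\tau_0=H$, $R=2H$, $m=2n\log(1/h)$ and $\eta=t_0^2$. Together with \eqref{L.tau} and $\kappa-\nu\geq3\theta$, this shows that
\begin{equation}\label{good.t}
\cL_{2zt}\leq Cn\,h^{-\nu}\log(1/h)\leq h^\theta N
\end{equation}
for all $t\in[0,t_0]$ outside a set of measure $\BigO(t_0^2)$, uniformly in $\omega$.

It remains to interpret $t$ as a change of the couplings. Let $c_k:=r/\rho_k$ for $k\in K$ and $c_k:=0$ otherwise. Replacing $\omega$ by $\omega+tc$ replaces $b_r$ by $b_r+tW$, and hence $P$ by $P_{2zt}$. Denote by $\mathcal B$ the set of couplings for which $\cL(z)>h^\theta N$. Shifting a density by $s$ changes it in $L^1(\R)$ by at most $|s|$ times its variation. So independence and \eqref{amplitude} give
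\[
\mathbb P(\omega\in\mathcal B)\leq\mathbb P(\omega+tc\in\mathcal B)+Ct_0\exp(h^{-\nu}),\qquad0\leq t\leq t_0.
\]
By \eqref{good.t} and Fubini's theorem, the mean of $\mathbb P(\omega+tc\in\mathcal B)$ over $t\in[0,t_0]$ is $\BigO(t_0)$, and the claim follows.
\end{proof}

\subsection{The proof of the main Theorem~\ref{Thm:rand}}

\begin{proof}[Proof of Theorem~\ref{Thm:rand}]
Choose a rectangle $Z$ with $Z_0$ in its interior and apply Theorem~\ref{Thm:det} with $B=|b_0|+\sum_k\rho_k\varphi_k$. The set $X_r$ does not depend on $\omega$. By Lemma~\ref{Lem:prob}, the hypothesis on $\cL$ fails with probability $\BigO(h^{-2\theta}\exp(-h^{-\nu}))$, which gives the first claim. Since $h$ is bounded by a negative power of $r$, these probabilities are summable over $r\in\N$. The second claim follows from the Borel--Cantelli lemma.
\end{proof}

\subsection{Examples}
\label{subsec:ex}

In all examples, $b_0=0$ and the couplings are independent and uniformly distributed in $[0,1]$.

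\begin{example}[Polynomial growth]\label{Ex:pol}
Suppose that, for large $|x|$,
\[
a(x)\approx|x|^p,\qquad|\nabla a(x)|\ls|x|^{p-1},\qquad|\nabla q(x)|\ls|x|^{2p-1}.
\]
Then $|x|\approx r^{1/p}$ in $\cZ_r$, and Assumption~\ref{Asm:a} holds for every $J$ with $h=r^{-1-1/p}$.

Let $b$ be as in \eqref{b.intro} with $\gamma<s+1$. It has the form \eqref{b.def} with
\[
\rho_k=\exp\big(-|k|^{\frac\gamma{s+1}}\big),\qquad\varphi_k(x)=\eps\rho_k^{-1}e^{-|x|^\gamma}\varphi(|x|^sx-k).
\]
On $\supp\varphi_k$, we have $|x|^\gamma=|k|^{\gamma/(s+1)}+\BigO(1)$, so $\sum_k\varphi_k\approx1$. For $k\in K_r$, the support has diameter $\BigO(r^{-s/p})$, so $a$ oscillates on it by $\BigO(h^{(s+1)/(p+1)}r)$. The size of $K_r$ is polynomial in $r$, and $\log(1/\rho_k)\ls h^{-\gamma/(p+1)}$. Hence Assumption~\ref{Asm:b} holds whenever
\[
\frac\gamma{p+1}<\nu<\kappa<\frac{s+1}{p+1};
\]
for $\gamma=0$, we require in addition that $\kappa\leq p/(p+1)$, to ensure \eqref{small}.

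We exhaust the second quadrant by countably many sets $Z_0$. For non-integer $r$, we apply \eqref{Weyl.rand} with $\lfloor r\rfloor$ and a dilate of $f$. We conclude that there is $c>0$ such that almost surely
\begin{equation}\label{Weyl.pol}
\cN_r(f)=\cW_r(f)+\BigO\big(r^{d+\frac dp-c}\big),\qquad r\to+\infty,
\end{equation}
for every $f\in C^2(\C)$ with compact support in the open second quadrant.

For $a(x)=|x|^p$ and $q=0$, we have $\cW_r=r^{d+d/p}\cW_1$. Moreover, $|\la(x,\xi)|=|\xi|$ and $\sin(\arg\la(x,\xi)-\pi/2)=|x|^p/|\xi|$. So the measure $\cW_1$ assigns to the set $\{1<|z|\leq2,\ \vartheta_1\leq\arg z-\pi/2\leq\vartheta_2\}$ the mass
\[
\frac{v_d}{(2\pi)^d}\big(\sin^{d/p}\vartheta_2-\sin^{d/p}\vartheta_1\big)\int_{1<|\xi|\leq2}|\xi|^{d/p}\,\dd\xi,
\]
and no mass to its boundary. Approximating the indicator function of this set from above and below in \eqref{Weyl.pol}, we obtain Theorem~\ref{Thm:intro}~(i).
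\end{example}

\begin{example}[Exponential growth]
Let $a(x)=e^{|x|^p}$ and $q=0$. Assumption~\ref{Asm:a} holds for every $J$ with $h=r^{-1}\log r$. Take $0\leq\varphi\in C_0^\infty(\R)$ that is positive on $[0,1]$, and
\[
b(x)=\sum_{k\in\N}\omega_ke^{-k^\gamma}\varphi(a(x)-k),\qquad0\leq\gamma<1.
\]
Assumption~\ref{Asm:b} holds for $\gamma<\nu<\kappa<1$. For $0\leq f\not\equiv0$, both $\cW_r(f)$ and $r^d|\cZ_r|$ are of order $r^d(\log r)^{d/p-1}$. Thus the remainder in \eqref{Weyl.rand} is smaller than the main term by a power of $r$.
\end{example}

\begin{example}[Logarithmic growth]
Let $a(x)=\log(1+|x|)$, $q=0$ and $J=(1-\eta,1+\eta)$. Assumption~\ref{Asm:a} holds with $h=e^{-(1-\eta)r}$. With $\varphi$ as in Theorem~\ref{Thm:intro} and any $m\geq1$, the perturbation
\[
b(x)=\sum_{k\in\Z^d}\omega_k(1+|k|)^{-m}\varphi(x-k)
\]
satisfies Assumption~\ref{Asm:b} with $\kappa=1/2$ and $\nu=1/4$. Since $\theta$ does not depend on $\eta$ and $|\cZ_r|\ls e^{d(1+\eta)r}$, the remainder in \eqref{Weyl.rand} is $\BigO(e^{(d-c)r})$ with $c>0$ if $\eta$ is small. On the other hand, $\cW_r(f)\gs e^{dr}$ for every $f\geq0$ that does not vanish identically on the line $\Re z=-1$.
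\end{example}

\section{Stability below the threshold}
\label{sec:stab}

For $a(x)=|x|^p$, Theorem~\ref{Thm:rand} allows amplitudes $\exp(-h^{-\nu})$ with any $\nu<1$, where $1/h\approx|x|^{p+1}$. We now show that this range of exponents is optimal, up to the endpoint.

\subsection{The main result for homogeneous dampings}

\begin{asm}\label{Asm:hom}
Suppose that $q=0$ and that $a$, $b$ are measurable and satisfy the following conditions:
\begin{enumerate}[(a)]
\item $a$ is positively homogeneous of degree $p>0$ and $a(x)\approx|x|^p$;
\item for every $C>0$, the function $b(x)\exp(C|x|^{p+1})$ is bounded.
\end{enumerate}
\end{asm}

\begin{theorem}\label{Thm:stab}
Let Assumption~\ref{Asm:hom} hold and let $Z_0$ be a compact subset of the open upper half-plane that does not meet the ray
\[
\arg z=\vartheta_p:=\frac\pi2+\frac\pi{2p+2}.
\]
Then $G$ has $o(r^{d+d/p})$ eigenvalues in $rZ_0$ as $r\to+\infty$.
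\end{theorem}

This contains Theorem~\ref{Thm:intro}~(ii). Notice that $b$ need not be small near the origin.

\subsection{Technical lemmas}

In this section, $h:=r^{-1-1/p}$ and we substitute $x=r^{1/p}y$. Then $r^{-2}T(rz)$ becomes $P_0(z)+2zb_r$, where now
\[
P_0(z):=-h^2\Delta+2za+z^2,\qquad b_r(y):=b(r^{1/p}y)/r.
\]
The ray splits the upper half-plane into two sectors. We can assume that $Z_0$ lies in the interior of a closed annular sector $Z$ contained in one of them. We fix a point $z_*$ in the interior of $Z$. If $\arg z<\vartheta_p$ on $Z$, we enlarge $Z$ so that we can take $\arg z_*=\pi/4$.

With the principal logarithm, put
\[
\zeta(z):=-\frac{\log z}{p+2},\qquad e_t(z):=e^{2t\zeta(z)}z^2,\qquad0\leq t\leq1.
\]
The argument of $e_1(z)$ is $\pi\arg z/\vartheta_p$. Hence $\Im e_1$ has a constant sign on $Z$, and $\Im e_t(z_*)$ has the same sign for all $t$. So there is a functional $\ell=\Re\pm C\Im$ such that
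\begin{equation}\label{ell.2}
\ell(e_1(z))\geq1,\quad z\in Z,\qquad\ell(e_t(z_*))\geq1,\quad0\leq t\leq1.
\end{equation}

The first lemma will show that the part of $b_r$ away from the origin is negligible.

\begin{lemma}\label{Lem:global}
For all $z\in Z$, the operator $P_0(z)$ is invertible and $\|P_0(z)^{-1}\|\leq e^{C/h}$.
\end{lemma}

\begin{proof}
Let $A$ be the self-adjoint generator of dilations, that is, $e^{\ii\zeta A}u=e^{d\zeta/2}u(e^\zeta\,\cdot)$ for real $\zeta$. The operators
\[
P^\zeta:=e^{\ii\zeta A}P_0e^{-\ii\zeta A}=-e^{-2\zeta}h^2\Delta+2ze^{p\zeta}a+z^2
\]
extend to a holomorphic Fredholm family in the strip $|\arg z+(p+2)\Im\zeta|<\pi$. At $\zeta=\zeta(z)$, we have $e^{2\zeta}P^\zeta=-h^2\Delta+2a+e_1(z)$, whose inverse is $\BigO(1)$ by \eqref{ell.2}. The set where $P^\zeta$ is not invertible is therefore discrete. It is also invariant under real translations, and so it is empty.

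Let $\Gamma$ be the spectral projection of $A$ for the interval $[-\Lambda/h,\Lambda/h]$, where $\Lambda$ is a large constant. By analytic continuation,
\[
\Gamma(P^\zeta)^{-1}\Gamma=e^{\ii\zeta A}\Gamma P_0^{-1}\Gamma e^{-\ii\zeta A}
\]
in the strip. Taking $\zeta=\zeta(z)$, we get $\|\Gamma P_0^{-1}\Gamma\|\ls e^{C\Lambda/h}$.

Let $P_0u=g$. The imaginary and real parts of $\langle g,u\rangle$ give
\[
h\|\nabla u\|+\|a^{1/2}u\|\ls\|u\|+\|g\|.
\]
Let $t\geq1$ and let $\chi$ be a standard cut-off that equals $1$ for $|y|\leq t$ and vanishes for $|y|\geq2t$. Then
\[
\|(I-\Gamma)u\|\leq\|(1-\chi)u\|+\frac h\Lambda\|A(\chi u)\|\ls\Big(t^{-p/2}+\frac t\Lambda\Big)(\|u\|+\|g\|).
\]
Choosing first $t$ and then $\Lambda$ large, we obtain $\|(I-\Gamma)P_0^{-1}\|\leq\frac14(\|P_0^{-1}\|+1)$. The same argument for the adjoint gives this bound for $\|P_0^{-1}(I-\Gamma)\|$. Hence $\|P_0^{-1}\|\leq2\|\Gamma P_0^{-1}\Gamma\|+1$.
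\end{proof}

Near the origin, we use exterior complex scaling, see \cite{Simon,SZ}. We write $1_\delta$ for the indicator function of $\{|y|\leq\delta\}$.

\begin{lemma}\label{Lem:ext}
There is $M>0$ such that, for all small $\delta>0$ and $h\leq h_0(\delta)$, there exists a holomorphic family $Q(z):\cV\to\cV^*$, $z\in Z$, with the following properties. Whenever $Q(z)$ is invertible,
\begin{equation}\label{ext.id}
1_\delta P_0(z)^{-1}1_\delta=1_\delta Q(z)^{-1}1_\delta.
\end{equation}
Moreover,
\begin{equation}\label{ext.coer}
\ell(\langle Q(z)u,u\rangle)\geq\tfrac12\big(h^2\|\nabla u\|^2+\|a^{1/2}u\|^2+\|u\|^2\big)-M\|1_{M\delta}u\|^2,
\end{equation}
and the last term can be omitted for $z=z_*$.
\end{lemma}

\begin{proof}
Let $\eta>0$ be small, depending only on $Z$ and $\ell$. Take a smooth function $\chi_1$ with $\chi_1=0$ on $(-\infty,0]$, $\chi_1=1$ on $[2,\infty)$ and $0\leq\chi_1'\leq1$, and put $\chi(y):=\chi_1(\eta\log(|y|/\delta))$. Then $|y||\nabla\chi|\leq\eta$. The map $y\mapsto e^{\zeta\chi(y)}y$ has the Jacobi matrix $e^{\zeta\chi}(I+\zeta\,y\otimes\nabla\chi)$. For small real $\zeta$, it is a diffeomorphism that is the identity on $\{|y|\leq\delta\}$. If $U_\zeta$ denotes the composition with it, then
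\begin{equation}\label{Q.def}
Q(z,\zeta):=e^{2\zeta\chi}U_\zeta P_0U_\zeta^{-1}=-h^2\nabla\cdot\mathsf A\nabla+h^2\mathsf v\cdot\nabla+2ze^{(p+2)\zeta\chi}a+e^{2\zeta\chi}z^2.
\end{equation}
The coefficients are holomorphic for $|\zeta|\leq1+\max_Z|\zeta(z)|$, and they satisfy $\mathsf A=I+\BigO(\eta)$ and $\mathsf v=\BigO(1/\delta)$ there.

For $\zeta=t\zeta(z)$, $0\leq t\leq1$, the coefficient of $a$ near infinity is $2z^{1-t}$, whose argument lies in $[0,\arg z]$. So $Q(z,\zeta)$ is coercive after a rotation and a shift, and hence Fredholm, for $\zeta$ near this segment. It is invertible for small real $\zeta$, and then $1_\delta Q(z,\zeta)^{-1}1_\delta=1_\delta P_0^{-1}1_\delta$. Meromorphic continuation in $\zeta$ gives \eqref{ext.id} for $Q(z):=Q(z,\zeta(z))$.

The potential of $Q(z)$ equals $2a+e_1(z)$ for $|y|\geq e^{2/\eta}\delta$. Elsewhere it equals $e_{\chi(y)}(z)+\BigO(\delta^p)$, and $a=\BigO(\delta^p)$ there. Both claims on coercivity now follow from \eqref{ell.2} and \eqref{Q.def} if $\eta$, $\delta$ and $h/\delta$ are chosen small, in this order.
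\end{proof}

\subsection{The proof of Theorem~\ref{Thm:stab}}

\begin{proof}[Proof of Theorem~\ref{Thm:stab}]
Fix a small $\delta>0$. The implicit constants below do not depend on $\delta$, and $o(1)$ refers to $h\to0$. Write $b_r=b_1b_2$ with $|b_j|=|b_r|^{1/2}=o(1)$. By Lemma~\ref{Lem:global}, the eigenvalues of $G$ in $rZ$ correspond, with multiplicities, to the characteristic values of
\[
I+K(z),\qquad K(z):=2z\,b_2P_0(z)^{-1}b_1.
\]
By Assumption~\ref{Asm:hom}, the functions $(1-1_\delta)b_j$ are eventually smaller than $e^{-C/h}$ for every $C$. Thus Lemma~\ref{Lem:global} gives
\[
K=2z\,b_2'P_0^{-1}b_1'+K',\qquad b_j':=1_\delta b_j,
\]
with a holomorphic $K'$ of norm $o(1)$.

Let $\Pi$ be the projection onto the Neumann eigenfunctions of the cube $[-M\delta,M\delta]^d$ with eigenvalues at most $4M/h^2$. Its rank is $n\ls(\delta/h)^d$. By \eqref{ext.coer} and the argument for \eqref{Neumann}, the operator $\widehat Q:=Q+M\Pi$ has an inverse of norm $\BigO(1)$ on $Z$, and so does $Q(z_*)$. Hence $E:=I-M\Pi\widehat Q^{-1}\Pi$ satisfies $\|E(z)\|\ls1$ and $\|E(z_*)^{-1}\|\ls1$. Where $E$ is invertible, \eqref{ext.id} and \eqref{red} give $I+K=S+V_2E^{-1}V_1$ with the holomorphic families
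\[
S:=I+K'+2z\,b_2'\widehat Q^{-1}b_1',\qquad V_1:=\Pi\widehat Q^{-1}b_1',\qquad V_2:=2zM\,b_2'\widehat Q^{-1}\Pi.
\]
Here $S-I$, $V_1$ and $V_2$ have norms $o(1)$. Therefore $S^{-1}(I+K)-I$ has rank at most $n$, and
\[
\det\big(S^{-1}(I+K)\big)\det E=\det\widetilde E,\qquad\widetilde E:=E+V_1S^{-1}V_2=E+o(1).
\]
So the number of eigenvalues in $rZ_0$ is at most the number of zeros of $\det\widetilde E$ in $Z_0$. We have $|\det\widetilde E|\leq C^n$ on $Z$ and $|\det\widetilde E(z_*)|\geq C^{-n}$. Jensen's formula, applied after mapping the interior of $Z$ conformally onto a disc, shows that there are $\BigO(n)=\BigO(\delta^dr^{d+d/p})$ such zeros. As $\delta$ is arbitrarily small, the theorem follows.
\end{proof}

\begin{remark}
The results above also determine the order of growth of the resolvent whose divergence was found in \cite{AS}. Let $a(x)=|x|^p$, $b=q=0$, and let $Z$ be a closed rectangle in the open second quadrant that avoids the ray. There are no eigenvalues in $rZ$, so \eqref{Weyl} fails, and by Theorem~\ref{Thm:det} there is a regular $z\in Z$ with $\cL(z)>h^\theta N$. Lemma~\ref{Lem:sv} then gives $\log\|P(z)^{-1}\|\gs h^{2\theta-\kappa}$, where $\kappa$ can be taken close to $1$ and $\theta$ close to $0$. With Lemma~\ref{Lem:global}, we obtain in every dimension
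\[
\max_{z\in Z}\,\log\|T(rz)^{-1}\|=r^{1+\frac1p+o(1)},\qquad r\to+\infty.
\]
\end{remark}

\end{document}
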